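\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pen}{\mathrm{pen}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\argmax}{arg\,max}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{The BIC and the minimal penalty for the number of communities in the general Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the likelihood of a Stochastic Block Model must be penalized in order to estimate the number of communities. Let $D(k)$ be the number of parameters of the model with $k$ communities. The penalty $\kappa D(k)\log n$ is consistent for every $\kappa>1/2$ whenever the expected degree diverges, with no prior bound on $k$. In particular the classical BIC is consistent, which answers a question of Cerqueira and Leonardi. The constant $1/2$ is sharp: for $\kappa<1/2$ the estimator tends to infinity, even on an Erd\H os--R\'enyi graph. The reason is that fitting $k$ communities to pure noise raises the log-likelihood by $(k^2/4+O(k))\log n$, in contrast with the order $\log\log n$ known for Markov chains and mixtures.
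\end{abstract}
\end{frontmatter}

\section{Introduction}

Many networks are organized in communities, groups of nodes that connect to the rest of the network in similar ways. The basic statistical description of this structure is the Stochastic Block Model (SBM) of Holland, Laskey and Leinhardt \cite{HLL}. Each of $n$ nodes receives one of $k$ hidden labels, and edges appear independently, with probabilities of order $\rho_n$ that depend on the labels. When $k$ is given, recovery of the labels is well understood \cite{BC,AS}. In particular, Cerqueira and Leonardi \cite{CL} studied maximum likelihood with unknown parameters in the whole range $n\rho_n\to\infty$.

In applications $k$ is not given, and the standard way to choose it is to penalize the maximized likelihood, as in the Bayesian Information Criterion (BIC) \cite{Sch}. Two questions arise for any family of models: is the BIC consistent, and what is the smallest penalty that works? For the order of a Markov chain, Csisz\'ar and Shields \cite{CS} answered the first without any prior bound on the order, and van Handel \cite{vH} showed that penalties of order $\log\log n$ suffice. For location mixtures the overfitted likelihood ratio diverges \cite{Har}, but the minimal penalty again has order $\log\log n$ \cite{GvH}.

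For the SBM, the available theorems need larger penalties. Wang and Bickel \cite{WB} proved consistency with a penalty of order $k^2n\log n$. Hu et al.\ \cite{HQYZ} used the profile likelihood, with a penalty of order $n\log k+k^2\log n$. The closest result is that of Cerqueira and Leonardi \cite{CL20}. They penalize the Krichevsky--Trofimov mixture by a term of order $k^3\log n$, and obtain strong consistency for $n\rho_n\to\infty$ with no bound on $k$. Penalties of BIC type have long been used in practice \cite{DPR}, and there are consistent estimators of a different kind, based on spectra or goodness of fit \cite{Lei,LL,JKLW}. The consistency of the BIC for $n\rho_n\to\infty$ is left open in \cite[Section 6]{CL}. To our knowledge, it was also unknown whether a penalty of order $\log n$ is necessary.

In this work we answer both questions. The BIC is consistent whenever $n\rho_n\to\infty$, and the minimal penalty is $\frac12\log n$ per parameter. For the connection probabilities this is half of what the BIC prescribes. Thus the sample size that governs model selection is the number of nodes, even when the graph has order $n^2$ edges. The lower bound comes from spurious groups of $n^{1-o(1)}$ nodes, whose internal structure lies exactly at the threshold of detectability. There are about $n^{k^2/4}$ distinguishable structures of this kind, and a graph with no communities fits one of them that many times better than it fits the true model.

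The upper bound starts from Shtarkov's normalized likelihood \cite{Sht}, following the use of coding bounds for order estimation in \cite{GB,CL20}. The main new step removes the cost of the parameters of the true model, without exact recovery of the labels. The lower bound is a second moment argument. The overlap computation is in the spirit of \cite{BMNN}, the truncation by the weight of a cluster of nearby labelings is borrowed from random graph coloring \cite{COV}, and the planted structure is in the all-or-nothing regime of \cite{NWZ}. The new difficulty is that we work at the threshold itself, to precision $\log n$, while the log-likelihood fluctuates by about $\sqrt n$.

Section~\ref{defs} defines the model and the estimator, and Section~\ref{results} states the results. They are proved in Section~\ref{proofs} and discussed in Section~\ref{discussion}. The Appendix contains the concentration results and other auxiliary facts.

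\section{Model selection in Stochastic Block Models}\label{defs}

Let $\Theta^k$ be the set of pairs $\theta=(\pi,P)$, where $\pi$ is a distribution on $[k]=\{1,\dots,k\}$ and $P\in[0,1]^{k\times k}$ is symmetric. Its dimension is
\[
D(k)=K(k)+k-1,\qquad K(k)=k(k+1)/2 .
\]
A labeling $z\in[k]^n$ has class sizes $n_a$. For $a\le b$, the \emph{cell} $ab$ is the set of unordered pairs of nodes with labels $a$ and $b$. It contains $n_{ab}$ pairs, of which $o_{ab}$ are edges of the graph $\mathbf a$. With $0^0=1$, put
\[
\P_\pi(z)=\prod_a\pi_a^{n_a},\qquad
\P_P(\mathbf a|z)=\prod_{a\le b}P_{ab}^{o_{ab}}(1-P_{ab})^{n_{ab}-o_{ab}},
\]
and $\P_\theta(z,\mathbf a)=\P_\pi(z)\P_P(\mathbf a|z)$. The likelihood is $\P_\theta(\mathbf a)=\sum_z\P_\theta(z,\mathbf a)$.

The true labels $Z$ and the observed graph $A$ have law $\P_0$, an SBM with $k_0$ communities and parameters $\pi^0$ and $P^0=\rho_nS$. Here $\pi^0$ and $S$ are fixed and have positive entries, and $S$ has distinct columns. We assume that the entries of $P^0$ stay bounded away from $1$. We write $\pi_{\min}=\min_\alpha\pi^0_\alpha$ and $d=n\rho_n$.

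The penalized likelihood estimator is
\begin{equation}\label{khat}
\hat k_n=\argmax_{1\le k\le n}\{\Lambda_k-\pen(k,n)\},\qquad
\Lambda_k=\log\frac{\sup_{\theta\in\Theta^k}\P_\theta(A)}{\P_0(A)} .
\end{equation}
The denominator does not affect $\hat k_n$. Note that $\Lambda_k$ is nondecreasing in $k$ and that $\Lambda_{k_0}\ge0$. The BIC counts $\binom n2$ observations for $P$ and $n$ for $\pi$:
\begin{equation}\label{bic}
\pen_{\textsc{bic}}(k,n)=\frac{K(k)}2\log\binom n2+\frac{k-1}2\log n .
\end{equation}

We measure distances between probabilities by $h(p,p')=|\arcsin\sqrt p-\arcsin\sqrt{p'}|$, and use the grids
\[
\Gamma(N)=\bigl\{\sin^2(\tfrac\pi4+jN^{-1/2}):j\in\mathbb Z,\ |j|\le\tfrac\pi4\sqrt N\bigr\},\qquad|\Gamma(N)|\le3\sqrt N .
\]
The next lemma, proved in \ref{aux}, replaces the maximum over parameters by a finite sum.

\begin{lemma}\label{grid}
Let $\widehat P$ maximize $\P_P(\mathbf a|z)$, and let $N_{ab}\ge n_{ab}\vee1$. There is a matrix $\widetilde P$ with $\widetilde P_{ab}\in\Gamma(N_{ab})$ and $h(\widetilde P_{ab},\widehat P_{ab})\le N_{ab}^{-1/2}$ such that
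$\P_{\widehat P}(\mathbf a|z)\le e^{4K(k)}\P_{\widetilde P}(\mathbf a|z)$.
Moreover, the sum of $\sup_\pi\P_\pi(z)$ over the labelings with given sizes is at most $e\sqrt n\prod_a(n_a\vee1)^{-1/2}$.
\end{lemma}

\section{Consistency and the minimal penalty}\label{results}

Our main result locates the boundary between consistent and inconsistent penalties.

\begin{theorem}\label{main}
Let $n\rho_n\to\infty$ and $\pen(k,n)=\kappa D(k)\log n$.
\begin{enumerate}
\item[(i)] If $\kappa>1/2$, then $\P_0(\hat k_n=k_0)\to1$.
\item[(ii)] If $0\le\kappa<1/2$, and either $k_0=1$ or $n\rho_n\gg\log n$, then $\hat k_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corbic}
If $n\rho_n\to\infty$, the BIC estimator defined by \eqref{khat} and \eqref{bic} satisfies $\P_0(\hat k_n=k_0)\to1$.
\end{corollary}

\begin{remark}
Some condition on the degree is needed. At bounded degree, a two-community model can be contiguous to an Erd\H os--R\'enyi graph \cite{MNS}, and then no estimator is consistent for both.
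\end{remark}

Both statements follow from bounds on the likelihood ratio. The first one holds for all candidate orders at once, and it charges only for the superfluous parameters.

\begin{theorem}\label{upper}
Let $n\rho_n\to\infty$ and $\epsilon>0$. There is $c>0$ such that, with probability tending to one, $\Lambda_k\le-cn^2\rho_n$ for all $k<k_0$, and
\[
\Lambda_k\le(\tfrac12+\epsilon)\bigl(D(k)-D(k_0)\bigr)\log n\qquad\text{for all }k_0<k\le n .
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $n\rho_n\to\infty$, and assume that $k_0=1$ or $n\rho_n\gg\log n$. For each fixed $k\ge k_0+6$, with probability tending to one,
\[
\Lambda_k\ge\Bigl(\frac{(k-k_0-6)^2}4-6\Bigr)\log n .
\]
\end{theorem}

\begin{remark}
Under the hypotheses of Theorem~\ref{lower}, $\Lambda_k=(k^2/4+O(k))\log n$ for each fixed $k>k_0$, with probability tending to one. So for large $k$ the likelihood ratio test has no Wilks-type limit. Every penalty that is $o(\log n)$ for fixed $k$, such as that of Akaike or of Hannan and Quinn, is inconsistent.
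\end{remark}

\section{Proofs of main results}\label{proofs}

We write $|z-z'|$ for the Hamming distance and $\KL$ for the Kullback--Leibler divergence between Bernoulli laws. The positive constants $c,C$ may change from line to line, and $n$ is always large.

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{upper}]
\emph{Step 1: a basic inequality.} Given $z\in[k]^n$, label node $i$ by the pair $(z_i,Z_i)$. Let $\hat p_{ij}$ be the edge density in the cell of this refined labeling that contains $ij$, and put
\[
g(z)=\sum_{i<j}\KL(\hat p_{ij}\|P^0_{Z_iZ_j}).
\]
Then $e^{g(z)}$ is the maximized conditional likelihood of the refined labeling, divided by $\P_0(A|Z)$. Lemma~\ref{grid} with $N_{ab}=n^2$ gives $\E[e^{g(z)}|Z]\le(3e^4n)^{K(kk_0)}$. Let $\mathcal G$ be the event that $|n_\alpha(Z)-n\pi^0_\alpha|\le\sqrt n\log n$ for all $\alpha$, and that
\[
g(z)\le G_k:=n\log(ek)+K(kk_0)\log(3e^4n)\qquad\text{for all }k\le n,\ z\in[k]^n .
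\]
By Markov's inequality and a union bound, $\P_0(\mathcal G)\to1$.

For every $P$ we have $\sum_{i<j}\KL(\hat p_{ij}\|P_{z_iz_j})=g(z)-\log[\P_P(A|z)/\P_0(A|Z)]$. We also have $h^2\le\KL$ and $\P_0(A)\ge\pi_{\min}^n\P_0(A|Z)$. The triangle inequality therefore gives, on $\mathcal G$,
\begin{equation}\label{basic}
H(z,P):=\sum_{i<j}h^2(P^0_{Z_iZ_j},P_{z_iz_j})\le CG_k-2\log\frac{\P_P(A|z)}{\P_0(A)},
\end{equation}
with $C$ independent of $k$.

\emph{Step 2: consequences.} Let $\phi(a)$ be a most frequent true label in class $a$ of $z$, and let $N_{ab}=(n_a\vee1)(n_b\vee1)$. At least a fraction $1/k_0$ of class $a$ has true label $\phi(a)$. Hence, for every nonempty cell,
\begin{equation}\label{cell}
N_{ab}\,h^2(P_{ab},P^0_{\phi(a)\phi(b)})\le C(1+H(z,P)),
\end{equation}
with $C$ depending only on $k_0$. On empty cells we always choose $\widehat P_{ab}=P^0_{\phi(a)\phi(b)}$.

For each true label $\beta$, let $b_\beta$ be a class of $z$ that contains at least $\pi_{\min}n/(2k)$ nodes with true label $\beta$. Given $a$ and $\alpha\ne\phi(a)$, choose $\beta$ with $S_{\alpha\beta}\ne S_{\phi(a)\beta}$. Then $P_{ab_\beta}$ is at $h$-distance at least $c\sqrt{\rho_n}$ from $P^0_{\alpha\beta}$ or from $P^0_{\phi(a)\beta}$. In class $a$ the true label $\phi(a)$ is at least as frequent as $\alpha$. So $H(z,P)\ge cd\,\#\{i:z_i=a,Z_i=\alpha\}$ for fixed $k$, and
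\begin{equation}\label{ham}
|\phi(z)-Z|\le C_kH(z,P)/d .
\end{equation}
If $k<k_0$, then $\phi$ is not onto, so $H(z,P)\ge cnd$ for all $z$ and $P$. Since $G_k=O(n)$, \eqref{basic} gives $\Lambda_k\le-cnd$.

\emph{Step 3: large $k$.} Call $z$ \emph{relevant} for $\mathbf a$ if $\sup_\theta\P_\theta(z,\mathbf a)\ge(2k)^{-n}\P_0(\mathbf a)$. Let $\mathcal R$ be the set of $(z,\mathbf a)$ such that $z$ is relevant for $\mathbf a$ and $(Z,\mathbf a)\in\mathcal G$ for some value of $Z$. Then
\begin{equation}\label{sht}
\E\bigl[\1_{\mathcal G}e^{\Lambda_k}\bigr]\le2^{-n}+\sum_{(z,\mathbf a)\in\mathcal R}\sup_\theta\P_\theta(z,\mathbf a).
\end{equation}
On $\mathcal R$, \eqref{basic} gives $H(z,\widehat P)\le CG_k$. Apply Lemma~\ref{grid} and sum over $\mathbf a$.

If $k\le\sqrt n$, then $G_k\le Cn\log n$. Given $\phi$ and the sizes, \eqref{cell} leaves at most $C\sqrt{n\log n}$ values for each $\widetilde P_{ab}$. If $k>\sqrt n$, the total number of grid matrices is at most
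\[
3^{K(k)}\prod_a(n_a\vee1)^{(k+1)/2}\le(6\sqrt n)^{K(k)},
\]
by the inequality of arithmetic and geometric means. There are $k_0^k$ maps $\phi$, and $\sum_{j=0}^n(j\vee1)^{-1/2}\le3\sqrt n$. In both cases,
\[
\log\E\bigl[\1_{\mathcal G}e^{\Lambda_k}\bigr]\le\tfrac12(D(k)+2)\log n+CD(k)\log\log n .
\]
By Markov's inequality and a union bound, the theorem holds simultaneously for all $k\ge k_1$, where $k_1$ depends only on $\epsilon$ and $k_0$.

\emph{Step 4: fixed $k>k_0$.} We use the statistic $T$ and the admissible configurations defined in \ref{appA}. Given $Z$, the true model is an admissible configuration with $k_0$ classes. By Proposition~\ref{fiber} we may add two conditions to $\mathcal G$, and hence to the definition of $\mathcal R$:
\begin{itemize}
\item $T(y,A)=T(Z,A)$ whenever $|y-Z|\le\eta n/2$;
\item $T(Z,A)$ is within $\sqrt{nd}\log n$ of $\E[T(Z,A)|Z]$.
\end{itemize}
This conditional mean is a $Cd$-Lipschitz function of the true class sizes. On $\mathcal G$, these sizes are covered by $Cd^{(k_0-1)/2}$ boxes of side $\sqrt{n/d}\log n$. So $T(Z,A)\in\mathcal C$, where $\mathcal C$ is a deterministic union of $Cd^{(k_0-1)/2}$ balls of radius $C\sqrt{nd}\log n$.

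Let $(z,\mathbf a)\in\mathcal R$. Now $G_k=O(n)$, so \eqref{ham} gives $|\phi(z)-Z|\le Cn/d$. Hence $\phi(b_\beta)=\beta$ and $T(\phi(z),\mathbf a)\in\mathcal C$. Take the $b_\beta$ as main classes, and apply Lemma~\ref{grid} with $N_{ab}=\bar n_a\bar n_b$. By \eqref{cell}, the resulting configuration is admissible. The sum in \eqref{sht} is therefore at most
\begin{equation}\label{count}
C\sum\sqrt n\prod_a(n_a\vee1)^{-1/2}\;\P_P\bigl(T(\phi(z),A)\in\mathcal C\,\big|\,z\bigr).
\end{equation}
The sum runs over admissible configurations with $P$ on the grid, and $z$ is any labeling with the given sizes.

There are polynomially many terms. By Proposition~\ref{fiber}(b), those whose mean $F$ is farther than $\sqrt{nd}\log n$ from $\mathcal C$ contribute $o(1)$. We count the others in one fiber. The grid spacing of a main entry of $P$ is at least $c\sqrt{\rho_n}/n=c\sqrt{nd}/n^2$. By Proposition~\ref{fiber}(c), their number is at most
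\[
Cd^{(k_0-1)/2}\bigl(\sqrt{n/d}\log n\bigr)^{k_0-1}(\log n)^{K(k_0)}=Cn^{(k_0-1)/2}(\log n)^{D(k_0)} .
\]
The factor $\sqrt n\prod_\beta n_{b_\beta}^{-1/2}$ in \eqref{count} cancels this power of $n$. It remains to sum over fibers. Each of the $k-k_0$ other sizes contributes a factor $3\sqrt n$, and each of the $K(k)-K(k_0)$ other entries has at most $C\sqrt n$ admissible values. Thus
\[
\E\bigl[\1_{\mathcal G}e^{\Lambda_k}\bigr]\le Cn^{(D(k)-D(k_0))/2}(\log n)^{D(k_0)},
\]
and Markov's inequality covers the finitely many $k<k_1$.
\end{proof}

\subsection{Proof of the lower bound}\label{lowsec}

The substance of Theorem~\ref{lower} is the case of one community.

\begin{proposition}\label{er}
Let $A$ be an Erd\H os--R\'enyi graph with edge probability $p$ bounded away from $1$, and let $np\to\infty$. Fix $q\ge6$ with $q\equiv2\pmod4$. With probability tending to one,
\[
\Lambda_{q+1}\ge\bigl(q(q-3)/4-11/2\bigr)\log n .
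\]
\end{proposition}

We first describe the alternatives. Let $m$ be the largest multiple of $q$ not exceeding $n/\min(\log n,\sqrt{np})$, and put
\[
L=\log(n/m),\qquad\delta=2\sqrt{L/m},\qquad\gamma=\delta/\sqrt{p(1-p)} .
\]
Then $L\to\infty$, $\gamma\to0$ and $n/\log n\le mL\le n$. Let $\mathcal X$ be the set of $x\in\{0,\dots,q\}^n$ in which each nonzero label occurs $m/q$ times, so that $\log|\mathcal X|=mL+O(m)$. Write $\supp x=\{i:x_i\ne0\}$ and $s(x,z)=|\supp x\cap\supp z|/m$.

For $a,b\in[q]$, let $B^0_{ab}=1$ if their cyclic distance is less than $q/4$, and $B^0_{ab}=-1$ otherwise. The rows of $B^0$ are distinct and sum to zero. Let $\mathcal V$ be the space of symmetric $q\times q$ matrices with zero row sums. It has dimension $J=q(q-1)/2$, and we give it the inner product $\langle B,B'\rangle=q^{-2}\sum B_{ab}B'_{ab}$.

Fix a small $r>0$, and then $\zeta>0$ much smaller than $r^2$. Here and in \ref{appB}, $c$, $C$ and the constants in $O(\cdot)$ do not depend on $r$ or $\zeta$ unless indicated. Let $\mathcal B$ be the set of matrices
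\[
B=\beta B^0+\xi,\qquad|\beta-1|\le\zeta,\quad\xi\in\mathcal V,\quad\xi\perp B^0,\quad\max|\xi_{ab}|\le\zeta,
\]
with $\beta$ and all $\xi_{ab}$ in $n^{-2}\mathbb Z$. Set $B_{ab}=0$ if $a=0$ or $b=0$. With $\avg$ denoting a uniform average, define
\[
w_B(x)=\prod_{i<j}\bigl(1+\gamma B_{x_ix_j}(A_{ij}-p)\bigr),\qquad R_B=\avg_{x\in\mathcal X}w_B(x).
\]
Then $w_B(x)$ is the density, with respect to $\P_0$, of the law $\P_{x,B}$ with independent edges of probabilities $p+\gamma p(1-p)B_{x_ix_j}$. Independent labels that take each nonzero value with probability $m/(nq)$ fall in $\mathcal X$ with probability at least $cn^{-q/2}$. Hence
\begin{equation}\label{toR}
e^{\Lambda_{q+1}}\ge cn^{-q/2}\max_{B\in\mathcal B}R_B .
\end{equation}
Finally, define the weight of the cluster around $z\in\mathcal X$, a window for its logarithm, and a reference probability:
\[
W(z)=\avg_{B\in\mathcal B}\frac1{|\mathcal X|}\sum_{x\in\mathcal X:\,|x-z|\le rm}w_B(x),
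\]
\[
I=[-3\log n,-2\log n],\qquad\lambda=\frac{\log n}{4\zeta mL}\ge\frac1n .
\]

\begin{proof}[Proof of Proposition~\ref{er}]
Let $\tau$ and $f$ be as in Lemma~\ref{resolution}. Call $(z,B)$ \emph{good} if $\log W(z)\in I$, conclusions (b) and (c) of Lemma~\ref{landscape} hold at $z$, and $|\tau(z)-f(B)|\le\sqrt n\log^2n$. Put
\[
V=\avg_{z\in\mathcal X,\,B\in\mathcal B}w_B(z)\1\{(z,B)\text{ is good}\}.
\]
By Lemmas~\ref{landscape}--\ref{resolution}, $\E V=\avg\P_{z,B}((z,B)\text{ is good})\ge(1-Cr)\lambda$.

In $\E V^2$, the pairs with $s(z,z')\ge r$ contribute at most $(q!\,n^{-2}+e^{-m})\E V$, by condition (b). In the other pairs keep only the conditions $\log W(z)\in I$ and $\log W(z')\in I$. By Lemmas~\ref{window} and \ref{overlap}, they contribute at most $(1+Cr)\lambda^2$. Chebyshev's inequality gives
\[
\P_0(V\ge\lambda/4)\ge1-Cr .
\]

We now show that few matrices $B$ contribute to $V$. With probability at least $1-1/n$ we have $\avg_BR_B\le n$. Among the labelings that belong to a good pair, choose a maximal family with mutual distances greater than $2rm$. Their clusters are disjoint and have weight at least $n^{-3}$, so the family has at most $n^4$ members.

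If $(z,B)$ is good, some member $z'$ satisfies $|z-z'|\le2rm$. By Lemma~\ref{resolution}, $|f(B)-\tau(z')|\le2\sqrt n\log^2n$, and this confines $B$ to a ball of radius $C_\zeta n^{-1/2}\log^3n$ determined by $z'$. Thus the fraction of $\mathcal B$ that contributes to $V$ is at most $n^{4-J/2+o(1)}$. With probability at least $1-Cr$ it follows that
\[
\max_BR_B\ge V\,n^{J/2-4-o(1)}\ge n^{J/2-5-o(1)} .
\]
By \eqref{toR}, the claimed bound holds with probability at least $1-Cr$ for large $n$. Since $r$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $q$ be the largest integer with $q\le k-k_0$ and $q\equiv2\pmod4$. Then $q\ge6$ and $q(q-3)\ge(k-k_0-6)^2$, which settles $k_0=1$.

Let $k_0>1$. Given $Z$, the graph induced on community $1$ is an Erd\H os--R\'enyi graph with order $n$ nodes. Let $\Lambda'_{q+1}$ be its log-likelihood ratio. Split community $1$ into $q+1$ classes, and leave their connection probabilities to the other communities unchanged. Keeping only the labelings that refine $Z$ gives
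\[
\Lambda_k\ge\Lambda'_{q+1}+\log\P_0(Z|A).
\]
When $n\rho_n\gg\log n$, some estimator equals $Z$ up to a permutation of the labels with probability tending to one; see \cite{AS} and \cite[Theorem 3.2]{CL}. Hence $\P_0(Z|A)<1/\log n$ has probability at most $o(1)+k_0!/\log n$. Now apply Proposition~\ref{er}.
\end{proof}

\subsection{Proof of consistency and minimality}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{corbic}]
Since $\Lambda_{k_0}\ge0$, Theorem~\ref{upper} gives consistency for every nonnegative penalty such that $\pen(k_0,n)=o(n^2\rho_n)$ and, for some $\kappa>1/2$ and all $k$,
\[
\pen(k+1,n)-\pen(k,n)\ge\kappa\bigl(D(k+1)-D(k)\bigr)\log n=\kappa(k+2)\log n .
\]
This proves (i). The penalty \eqref{bic} satisfies these conditions with $\kappa=3/4$ for large $n$.

For (ii), fix $k'>k_0$. By Theorem~\ref{upper} and monotonicity, the criterion in \eqref{khat} is at most $D(k')\log n$ for all orders up to $k'$. As $D(k)\sim k^2/2$ and $\kappa<1/2$, Theorem~\ref{lower} provides a fixed $k$ at which it is larger. Hence $\P_0(\hat k_n>k')\to1$.
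\end{proof}

\section{Discussion}\label{discussion}

We proved that the BIC selects the number of communities whenever the expected degree diverges, and that no constant below $1/2$ can be used in a penalty of the form $\kappa D(k)\log n$. For Markov chains and mixtures the order $\log n$ of the BIC is larger than necessary. For networks it is the correct order.

Several finer questions are not settled here. We do not treat $\kappa=1/2$, and we determine $\Lambda_k/\log n$ only up to $O(k)$. In particular, our lower bound says nothing about a single superfluous community. For $k_0>1$ it also uses exact recovery, and so leaves out $1\ll n\rho_n=O(\log n)$. Our consistency statements are in probability, whereas the larger penalty of \cite{CL20} gives almost sure consistency. Finally, the results concern the exact maximum of the likelihood. The spurious communities are found by a nonconstructive argument, so an efficient approximate maximization might tolerate a smaller penalty.

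\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Concentration results for the upper bound}\label{appA}

Fix $k\ge k_0$ and constants $c_1,C_1>0$. A \emph{configuration} consists of a map $\phi:[k]\to[k_0]$, \emph{main classes} $b_\alpha\in\phi^{-1}(\alpha)$ for $\alpha\in[k_0]$, sizes $\mathbf n=(n_a)$ with sum $n$, and a symmetric matrix $P\in[0,1]^{k\times k}$. Put $\bar n_a=n$ for a main class and $\bar n_a=n_a\vee1$ otherwise. The configuration is \emph{admissible} if, for all $\alpha,a,b$,
\[
n_{b_\alpha}\ge c_1n,\qquad\sum_{\phi(a)=\alpha}n_a\ge\frac{\pi_{\min}n}2,\qquad
\bar n_a\bar n_b\,h^2(P_{ab},P^0_{\phi(a)\phi(b)})\le C_1n .
\]
Two admissible configurations lie in the same \emph{fiber} if they differ only in the main sizes $n_{b_\alpha}$ and the main entries $P_{b_\alpha b_\beta}$. Their distance is $\Delta=d\|\mathbf n-\mathbf n'\|_1+n^2\|P-P'\|_1$.

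For $x\in[k_0]^n$, let $t(x,\mathbf a)\in\mathbb R^{D(k_0)}$ list the edge counts $o_{\alpha\beta}(x,\mathbf a)$ for $\alpha\le\beta$ and the numbers $d\,n_\alpha(x)$ for $\alpha<k_0$. For a small $\eta>0$, depending only on $\pi^0$ and $S$, define
\begin{gather*}
\ell_0(x,\mathbf a)=\sum_{i<j}\bigl(2a_{ij}S_{x_ix_j}-\rho_nS_{x_ix_j}^2\bigr),\qquad\ell_l=\ell_0+\eta t_l\quad(1\le l\le D(k_0)),\\
M_l(y,\mathbf a)=\max_{|x-y|\le\eta n}\ell_l(x,\mathbf a),\qquad T=\bigl((M_l-M_0)/\eta\bigr)_{l\ge1}.
\end{gather*}
The statistic $T$ behaves like $t$, but it is insensitive to errors in the labels.

\begin{proposition}\label{fiber}
Let $d\to\infty$. Take an admissible configuration and a labeling $z$ with its sizes. Let $y=\phi(z)$, $A\sim\P_P(\cdot|z)$ and $F=\E\,T(y,A)$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-n}$, $T(y',A)=T(y,A)$ whenever $|y'-y|\le\eta n/2$.
\item[(b)] $\P(|T(y,A)-F|>\sqrt{nd}\log n)\le e^{-c\log^2n}$.
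\item[(c)] For two configurations in the same fiber, $c\Delta\le|F-F'|\le C\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|p-p'|\le2h\sqrt{p'}+h^2$ for $h=h(p,p')$. So admissibility implies
\begin{equation}\label{rows}
\sum_{i,j}|P_{z_iz_j}-P^0_{y_iy_j}|\le Cn\sqrt d,\qquad
\sum_j|P_{b_\alpha z_j}-P^0_{\alpha y_j}|\le C\sqrt d .
\end{equation}
One edge changes $M_l$ by at most $C$, and (b) follows from \eqref{freedman}. By \eqref{cut} and \eqref{rows}, with probability at least $1-e^{-n}$,
\begin{equation}\label{regular}
\max_{U,U'\subset[n]}\Bigl|\sum_{i\in U,\,j\in U',\,i\ne j}(A_{ij}-P^0_{y_iy_j})\Bigr|\le Cn\sqrt d .
\end{equation}
The complementary event is negligible in all the expectations below.

Let $|x-y|\le2\eta n$. On \eqref{regular}, replacing $A_{ij}$ by $P^0_{y_iy_j}$ changes each $\ell_l$ by $O(n\sqrt d)$. After this replacement,
\[
\ell_0(x)-\ell_0(y)=-\rho_n\sum_{i<j}(S_{x_ix_j}-S_{y_iy_j})^2\le-cd\,|x-y|,
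\]
because $S$ has distinct columns and $x$ agrees with $y$ on at least $cn$ nodes of each class. Also $|t(x)-t(y)|\le Cd|x-y|$. For small $\eta$, therefore,
\[
\ell_l(x,A)-\ell_l(y,A)\le-cd\,|x-y|+Cn\sqrt d .
\]
All maximizers in this ball thus lie within $Cn/\sqrt d$ of $y$, which proves (a).

For (c), fix $l\ge0$ and drop it from the notation. We claim that
\begin{equation}\label{gap}
Q:=\E[M(y,A)-\ell(y,A)]\quad\text{satisfies}\quad|Q-Q'|\le C\Delta/\sqrt d .
\end{equation}
Let $\hat x$ attain $M(y,A)$, and let $U=\{i:\hat x_i\ne y_i\}$. On \eqref{regular}, $|U|\le Cn/\sqrt d$ and at most $Cn\sqrt d$ edges meet $U$. Two points of a fiber can be joined, within the fiber and with total length $\Delta$, by moves of two kinds.

\emph{Changing a main entry $p$.} Here $p\asymp\rho_n$ and $1-p\ge c$. Let $\mathcal E$ be the corresponding cell, and let $u_e(x)$ be the coefficient of $a_e$ in $\ell(x,\mathbf a)$. The derivative $\partial_p\E M$ is the sum over $e\in\mathcal E$ of the mean effect of the edge $e$. Conditioning first on its absence and then on its presence, and using $\hat x$ as a competitor, we obtain
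\[
\frac1{1-p}\,\E\sum_{e\in\mathcal E:\,A_e=0}u_e(\hat x)\le\partial_p\E M\le\frac1p\,\E\sum_{e\in\mathcal E:\,A_e=1}u_e(\hat x).
\]
Since $u_e(\hat x)=u_e(y)$ unless $e$ meets $U$, both sides equal $\sum_{e\in\mathcal E}u_e(y)+O(n^2/\sqrt d)$. Thus $|\partial_pQ|\le Cn^2/\sqrt d$.

\emph{Moving one node from $b_\alpha$ to $b_\beta$.} Choose $v$ uniformly in class $b_\alpha$, relabel it and resample its edges, obtaining $y'$ and $A'$. Let $\hat x'$ equal $\hat x$, except that $\hat x'_v=\beta$. It is a competitor for $M(y',A')$. The differences
\[
\ell(\hat x',A')-\ell(y',A')\qquad\text{and}\qquad\ell(\hat x,A)-\ell(y,A)
\]
agree except in the terms that involve $v$. In the first, these come from pairs $vj$ with $j\in U$. The new edges are independent of $U$, so by \eqref{rows} their total expected size is $O(\sqrt d)$. In the second, averaging over the at least $c_1n$ choices of $v$ bounds them by $C(n\sqrt d+d|U|)/n=O(\sqrt d)$. Hence $Q'\ge Q-C\sqrt d$, and the reverse move gives the opposite bound. This proves \eqref{gap}.

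By \eqref{gap}, the increment of $F$ differs from that of $\E\,t(y,A)$ by $O(\Delta/\sqrt d)$. The size coordinates of $\E\,t$ change by an amount of order $d\|\mathbf n-\mathbf n'\|_1$. Each edge count changes by a factor of order $n^2$ times the change in its main entry, plus $O(d\|\mathbf n-\mathbf n'\|_1)$. So the increment of $\E\,t$ has order $\Delta$, and (c) follows.
\end{proof}

\section{Concentration results for the lower bound}\label{appB}

We use the notation of Section~\ref{lowsec}. All labelings below belong to $\mathcal X$. The first lemma describes the likelihood around a planted labeling.

\begin{lemma}\label{landscape}
Let $B$ lie in the convex hull of $\mathcal B$. There is $\eta_n\to0$, not depending on $B$, such that with $\P_{z,B}$-probability at least $1-e^{-m/2}$:
\begin{enumerate}
\item[(a)] $\log W(z)=(\|B\|^2-1+o(1))\,mL$;
\item[(b)] $\avg_{x,B'}w_{B'}(x)\1\{s(x,z)\ge r\}\le q!\,W(z)+e^{-m}$;
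\item[(c)] $\sum_{\eta_nm<|x-z|\le10rm}w_{B'}(x)\le e^{-m}w_{B'}(z)$ for all $B'\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x$ \emph{aligned} if no permutation of $[q]$ that preserves $B^0$ brings it closer to $z$. Put $s=s(x,z)$ and $u=|x-z|/m$. Let $\mu m^2/2$ be the number of pairs inside both supports with $B^0_{x_ix_j}\ne B^0_{z_iz_j}$. We first show that
\begin{equation}\label{rigid}
u\le C(1-s+\mu)\qquad\text{for aligned }x .
\end{equation}
As $u\le2$, we may assume $1-s\le1/(2q)$. Then each class $a\in[q]$ of $z$ contains at least $m/(2q^2)$ nodes with a common label $\sigma(a)\in[q]$ in $x$. If $\sigma$ does not preserve $B^0$, then $\mu\ge c$. If it does, it is a permutation, because the rows of $B^0$ are distinct. For the same reason, every node of the common support with $x_i\ne\sigma(z_i)$ lies in at least $cm$ of the pairs counted by $\mu$. So $|\sigma^{-1}x-z|\le C(1-s+\mu)m$, which gives \eqref{rigid}.

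Write $w_{B'}(x)=w^{\rm in}(x)\,w^{\rm out}(x)$, where the first factor collects the pairs inside $\supp z$. The second factor has mean one. There are at most $e^{(1-s)mL+O(m)}$ labelings with a given $s$. By Markov's inequality, for all $s$ and $B'$,
\begin{equation}\label{out}
\sum_{x:\,s(x,z)=s}w^{\rm out}(x)\le e^{(1-s)mL+O(m)},
\end{equation}
except with probability $n^Ce^{-m}$.

Next, $\log w^{\rm in}(x)$ is affine in the edges, with coefficients $O(\gamma)$ that depend only on $(x_i,x_j)$. By \eqref{cut} on $\supp z$, it is within $C\gamma m\sqrt{mp}=o(mL)$ of its mean, for all $x$ and $B'$. A pair contributes to this mean
\[
\delta^2\bigl(B_{z_iz_j}B'_{x_ix_j}-\tfrac12(B'_{x_ix_j})^2+O(\gamma)\bigr),
\]
and $\delta^2m^2/2=2mL$. In particular,
\begin{equation}\label{center}
\log w_{B'}(z)=(\|B\|^2-\|B-B'\|^2+o(1))\,mL .
\end{equation}
Up to $O(\zeta)$, the bracket above is $1/2$ if the two signs agree, $-3/2$ if they disagree, and $0$ if the pair is not inside $\supp x$. Only pairs that meet $\{i:x_i\ne z_i\}$ distinguish $x$ from $z$. Hence
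\[
\log\frac{w^{\rm in}(x)}{w_{B'}(z)}\le\bigl(-(1-s^2)-4\mu+C\zeta u+o(1)\bigr)mL .
\]
Adding the exponent $1-s$ of \eqref{out} leaves $-s(1-s)-4\mu+C\zeta u$. By \eqref{rigid}, this is at most $-cru$ when $x$ is aligned and $s\ge r$. So, uniformly in $u_0\ge0$ and $B'$,
\begin{equation}\label{decay}
\sum_{x\text{ aligned}:\ s\ge r,\ u\ge u_0}w_{B'}(x)\le w_{B'}(z)\,e^{(-cru_0+o(1))mL}.
\end{equation}

For small $r$, every $x$ within $10rm$ of $z$ is aligned and has $s\ge r$. Thus (c) follows if $\eta_n\to0$ slowly enough. Part (a) follows from \eqref{center}, from \eqref{decay} with $u_0=0$, and from $|\mathcal B|\le n^C$. For (b), note that $\mathcal B$ is invariant under the permutations that preserve $B^0$. So the average is at most $q!$ times its aligned part. In that part, $u\le r$ gives at most $W(z)$, and $u>r$ gives at most $e^{(C\zeta-cr^2+o(1))mL}$.
\end{proof}

The window $I$ is much narrower than the fluctuations of $\log W(z)$. Averaging over $\beta$ nevertheless lets us compute the probability of hitting it.

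\begin{lemma}\label{window}
Fix $\xi,\xi'$ and $z,z'$ with $s(z,z')<r$. Put $B=\beta B^0+\xi$ and $B'=\beta'B^0+\xi'$, and let $\mathbb Q_{\beta,\beta'}$ have density proportional to $w_B(z)w_{B'}(z')$. Then, averaging over the grid values of $\beta$ and $\beta'$,
\begin{align*}
\avg_\beta\P_{z,B}(\log W(z)\in I)&\ge(1-Cr)\lambda,\\
\avg_{\beta,\beta'}\mathbb Q_{\beta,\beta'}\bigl(\log W(z)\in I,\ \log W(z')\in I\bigr)&\le(1+Cr)\lambda^2 .
\end{align*}
\end{lemma}

\begin{proof}
Under $\mathbb Q_{\beta,\beta'}$ the edges are independent, with probabilities $p_{ij}=p(1+O(\gamma))$. Couple all these laws by $A_{ij}=\1\{U_{ij}\le p_{ij}\}$, with independent uniform variables $U_{ij}$.

Fix $\beta'$ and let $\beta$ increase continuously. Only pairs inside $\supp z$ are affected, and for them $\partial_\beta p_{ij}=\gamma p(1-p)B^0_{z_iz_j}(1+O(\gamma))$. The graph is therefore a Markov jump process. Where $B^0_{z_iz_j}=1$, an absent edge appears at rate $\gamma p(1+O(\gamma))$. Where $B^0_{z_iz_j}=-1$, a present edge disappears at rate $\gamma(1-p)(1+O(\gamma))$.

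All these graphs lie between the two graphs $\{U_{ij}\le p(1\pm C\gamma)\}$. Apply \eqref{cut} to both on $\supp z$. Except with probability $2e^{-m}$, two facts then hold at all times. The total jump rate is $\gamma p(1-p)m^2(\frac12+o(1))$, and the pairs that meet any given set of $2rm$ nodes carry a fraction $O(r)$ of it. We stop the process if either fact fails.

A jump at $ij$ multiplies a term $w_{B''}(x)$ by
\[
\exp\bigl(\gamma B''_{x_ix_j}B^0_{z_iz_j}+O(\gamma^2)\bigr).
\]
So $\log W$ changes by a weighted average of these exponents, plus $O(\gamma^2)$. For a term of $W(z)$, the exponent is $\gamma(1+O(\zeta))$ unless the pair meets the at most $rm$ nodes where $x\ne z$. For a term of $W(z')$, it vanishes unless the pair lies in $\supp x\cap\supp z$, which has at most $2rm$ nodes. Since $\gamma^2p(1-p)m^2/2=2mL$, the drift of $\log W(z)$ is $2mL(1+O(r))$, and that of $\log W(z')$ is $O(r)mL$.

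On an interval of length $b$, the martingale parts have jumps $O(\gamma)$ and predictable variation $O(\gamma mLb)$. By Freedman's inequality in its continuous-time form, their absolute values exceed $r(mLb+\log n)$ with probability at most $2\exp(-cr^2\log n/\gamma)$. This is smaller than any power of $n$. The same argument applies when $\beta'$ moves. By a union bound, the increments between any two grid points satisfy
\begin{equation}\label{drift}
\bigl|\Delta\log W(z)-2mL\,\Delta\beta\bigr|\le Cr\bigl(mL|\Delta\beta|+mL|\Delta\beta'|+\log n\bigr),
\end{equation}
and likewise for $(z',\beta')$, except with probability $o(\lambda^2)$.

The points $(\beta,\beta')$ where both logarithms lie in $I$ are thus contained in a square of side $(1+Cr)\log n/(2mL)$. Each parameter ranges over an interval of length $2\zeta$, so the second bound follows.

For the first, the same argument gives \eqref{drift} with $B'=0$ and no $\beta'$. By Lemma~\ref{landscape}(a), $\log W(z)$ is below $-\zeta mL$ at the smallest $\beta$ and above $\zeta mL$ at the largest. By \eqref{drift}, it lies in $I$ on an interval of length $(1-Cr)\log n/(2mL)$ around the point where it first crosses the middle of $I$.
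\end{proof}

Next we show that a cluster determines the matrix $B$. Choose $B^1,\dots,B^J\in\mathcal B$ such that the differences $B^l-B^0$ converge to a basis of $\mathcal V$. Put
\[
\psi_l(z)=\log\sum_{|x-z|\le5rm}w_{B^l}(x),\qquad\tau(z)=(\psi_l(z)-\psi_0(z))_{1\le l\le J}.
\]

\begin{lemma}\label{resolution}
Let $f(B)=\E_{z,B}\,\tau(z)$, which does not depend on $z$. Then, for $B,B'\in\mathcal B$,
\begin{gather*}
|f(B)-f(B')|\ge c_\zeta\,mL\,\|B-B'\|,\\
\P_{z,B}\bigl(|\tau(z)-f(B)|>\sqrt n\log^2n\bigr)\le e^{-c\log^2n}.
\end{gather*}
If Lemma~\ref{landscape}(c) holds at $z$ and $|z-z'|\le2rm$, then $|\tau(z)-\tau(z')|\le1$.
\end{lemma}

\begin{proof}
The ball of radius $5rm$ around $z'$ lies between the balls of radii $\eta_nm$ and $10rm$ around $z$. This proves the last assertion. One edge changes $\psi_l$ by $O(\gamma)$, and $\gamma^2n^2p\le CnLe^L\le n\log^2n$. So the concentration bound follows from \eqref{freedman}.

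More precisely, the effect of the edge $ij$ on $\psi_l$ is $\gamma$ times the average of $B^l_{x_ix_j}$ with weights $w_{B^l}(x)$, plus $O(\gamma^2)$. By Lemma~\ref{landscape}(c), these weights concentrate on $|x-z|=o(m)$. Hence, throughout the convex hull of $\mathcal B$, the derivative of $\E_{z,B}\psi_l(z)$ in a unit direction $v\in\mathcal V$ is
\[
\gamma^2p(1-p)\Bigl(\sum_{i<j}v_{z_iz_j}B^l_{z_iz_j}+o(m^2)\Bigr)=2mL\bigl(\langle v,B^l\rangle+o(1)\bigr).
\]
Subtract the case $l=0$ and integrate along the segment from $B$ to $B'$.
\end{proof}

\begin{lemma}\label{overlap}
For small $r$,
\[
\avg_{z,z'}\1\{s(z,z')<r\}\max_{B,B'\in\mathcal B}\E[w_B(z)w_{B'}(z')]\le1+o(1).
\]
\end{lemma}

\begin{proof}
Let $O$ be the common support and $j=|O|$. Put
\[
X_{ab}=\sum_{i\in O:\,z'_i=b}\bigl(\1\{z_i=a\}-1/q\bigr).
\]
The expectation is the product of $1+\delta^2B_{z_iz_{i'}}B'_{z'_iz'_{i'}}$ over the pairs in $O$. As $B$ has zero row sums, it is at most $\exp\bigl(\frac{CL}m(j+\sum X_{ab}^2)\bigr)$.

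Suppose $j\le m/L^2$. Given $z'$ and $O$, each $X_{ab}$ is a centered hypergeometric variable, so $\P(|X_{ab}|>t)\le2e^{-2t^2/j}$ by \cite{Hoe}. By H\"older's inequality, the conditional mean of the bound is $1+O(1/L)$.

For $m/L^2<j<rm$, the bound is at most $e^{CrLj}$. This overlap has probability at most $\binom mj(m/n)^j\le e^{-j(L-2\log L-1)}$. For small $r$, the sum over these $j$ tends to zero.
\end{proof}

\section{General auxiliary results}\label{aux}

Let $X$ be a function of independent Bernoulli variables with means $p_e$, and suppose that each variable changes $X$ by at most $b$. Freedman's inequality \cite{Fre}, applied to the Doob martingale, gives
\begin{equation}\label{freedman}
\P(|X-\E X|>t)\le2\exp\Bigl(-\frac{t^2}{2b^2\sum_ep_e+2bt}\Bigr).
\end{equation}
Consider a graph on $N$ nodes with independent edges, such that $\sum_ep_e\le CN^2p$ and $Np\ge1$. A union bound over the $4^N$ pairs of sets shows that, with probability at least $1-e^{-N}$,
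\begin{equation}\label{cut}
\max_{U,U'}\Bigl|\sum_{i\in U,\,j\in U'}(A_{ij}-\E A_{ij})\Bigr|\le C'N\sqrt{Np}.
\end{equation}
We also used $\KL(p\|p')\ge-2\log\cos h(p,p')\ge h^2(p,p')$, where the first step is Jensen's inequality.

\begin{proof}[Proof of Lemma~\ref{grid}]
Write $\widehat P_{ab}=\sin^2x$ with $x\in[0,\pi/2]$. Round $x$ toward $\pi/4$ to a grid angle $y$, and put $\widetilde P_{ab}=\sin^2y$. Then $\sin(x+y)\le\sin2y$. Bounding $\KL$ by the chi-square divergence, we get for $x\ne y$
\[
\KL(\widehat P_{ab}\|\widetilde P_{ab})\le\frac{4\sin^2(x+y)\sin^2(x-y)}{\sin^22y}\le\frac4{N_{ab}} .
\]
So each cell loses at most $4$ in log-likelihood. The sum in the last assertion is $n!\prod_a(n_a/n)^{n_a}/n_a!$, and the bound follows from $\sqrt j\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$ for $j\ge1$.
\end{proof}

\end{document}
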